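\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(S^1)}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{On Generating Pairs in Thompson's Group $T$ and Other Simple Groups of Circle Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $\alpha$ and $\tau$ are non-trivial elements of Thompson's group $T$, not both involutions, then $\alpha$ and some conjugate of $\tau$ generate $T$. This answers two questions of Bleak, Harper and Skipper. It follows that $T$ is generated by an element of order $m$ and an element of order $n$ whenever $m\ge2$ and $n\ge3$. In particular, $T$ is a quotient of the modular group. We prove the theorem for every finitely generated simple group of orientation-preserving circle homeomorphisms which is locally moving. The main tool is a sufficient condition for generation, whose proof uses a commutator cancellation step of Golan and E.~Sapir for the groups $F_n$.
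\end{abstract}

\section{Introduction}\label{s:intro}

Thompson's group $T$ consists of the orientation-preserving piecewise-linear homeomorphisms of the circle $S^1=\R/\Z$ which preserve the dyadic points, break only at dyadic points, and have slopes that are powers of $2$. It is finitely presented and simple \cite{CFP}, and it contains elements of every finite order \cite{GhS}. It is generated by an element of order $3$ and an element of order $4$ \cite{LS}.

This paper asks which pairs of conjugacy classes of $T$ contain a generating pair. Questions of this kind come from finite group theory. Guralnick and Kantor \cite{GK} proved that every finite simple group is \emph{$\frac32$-generated}, meaning that each non-trivial element belongs to a generating pair. Donoven and Harper \cite{DH} proved the same for Thompson's group $V$, and Bleak, Harper and Skipper \cite{BHS} for $T$. More precisely, it is shown in \cite{BHS} that a non-trivial $\alpha\in T$ and some conjugate of $\tau\in T$ generate $T$ in two cases: when $\alpha$ and $\tau$ both have infinite order, and when $\tau$ is one particular element of infinite order. Question~1 of \cite{BHS} asks whether $\tau$ can be any element of infinite order. Question~2 asks whether $\tau$ can be any element of order at least three.

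We answer both questions affirmatively, for a class of groups which includes $T$. Following \cite{BMRT}, call a subgroup $G\le\Homeo$ \emph{locally moving} if, for every open arc $U$, each point of $U$ is moved by an element of $G$ supported in $U$.

\begin{Theorem}\label{t:main}
Let $G\le\Homeo$ be finitely generated, simple and locally moving; for example, let $G=T$. Let $\alpha,\tau\in G$ be non-trivial elements, not both of order $2$. Then $\langle\alpha,\tau^\gamma\rangle=G$ for some $\gamma\in G$.
\end{Theorem}

The exception is necessary, since two involutions generate a dihedral group. Besides $T$, the theorem applies to the Higman--Thompson groups $T_{n,1}$ \cite{Br}, to the simple subgroup of index two in the golden ratio version of $T$ \cite{BNR}, and to Lodha's piecewise-projective simple group \cite{Lo}.

\begin{Corollary}\label{c:main}
Let $G$ be as in Theorem \ref{t:main}.
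\begin{itemize}
\item[$(1)$] $G$ is $2$-generated and $\frac32$-generated.
\item[$(2)$] If $G$ has elements of orders $m\ge2$ and $n\ge3$, then it is generated by an element of order $m$ and an element of order $n$. For $G=T$ this holds for all such $m,n$. In particular, $T$ is a quotient of $\mathrm{PSL}_2(\Z)$.
\item[$(3)$] $G$ is generated by two conjugates of any given element of order at least $3$, and by three conjugates of any given involution.
\end{itemize}
\end{Corollary}

The closest results for a general class of groups concern the Cantor set. Bleak, Elliott and Hyde \cite{BEH} proved that finitely generated simple \emph{vigorous} groups of homeomorphisms of the Cantor set are $2$-generated. Bleak, Donoven, Harper and Hyde \cite{BDHH} recently proved that these groups are $\frac32$-generated, are generated by three involutions, and are generated by elements of any orders $m\ge2$ and $n\ge3$. Their results cover $V$ but not $T$. Their constructions use torsion elements which permute a few disjoint clopen sets and fix everything else, whereas a non-trivial torsion element of $\Homeo$ has no fixed point. To our knowledge, it was not known before whether $T$ is a quotient of $\mathrm{PSL}_2(\Z)$.

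Theorem \ref{t:main} is deduced from the following sufficient condition for generation. Here $G(Z)$ is the group of elements of $G$ compactly supported in the open arc $Z$.

\begin{Theorem}\label{t:criterion}
Let $G$ be as in Theorem \ref{t:main} and let $a,b\in G$. Let $X$ be an open arc and put $Z=a(b(X))$. Assume that the following hold.
\begin{itemize}
\item[$(1)$] The elements $ab$ and $ba$ coincide on a neighborhood of $\ol X$, and $\ol Z$ is disjoint from $\ol X$, $a(\ol X)$ and $b(\ol X)$.
\item[$(2)$] There is a word $\psi$ in two letters such that the restriction of $\psi(a^\delta,b)$ to $\ol X$ is the same for all $\delta\in G(Z)$, and maps $\ol X$ into $X$.
\item[$(3)$] There are an open arc $W$ with $\ol W\subseteq X\setminus\psi(a,b)(\ol X)$ and an element $h\in\langle a,b\rangle$ with $h(S^1\setminus W)\subseteq W$.
\end{itemize}
Then $\langle a^\delta,b\rangle=G$ for some $\delta\in G(Z)$.
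\end{Theorem}

The proof uses the cancellation step of the generation criterion of Golan and E.~Sapir for $F_n$ \cite[Section 3]{GS}, which extends Golan's criterion for $F$ \cite{G1}. That criterion is proved in two stages. One first controls the \emph{closure} of a subgroup, that is, the maps which agree with it locally. One then finds elements of the subgroup which agree with prescribed generators up to errors, and arranges the errors to have disjoint supports, so that they cancel in commutators.

In \cite{GS} the local information is read from a finite automaton, the semi-core. A general $G$ has no tree-diagrams, and we use instead the closed path of four arcs $X,b(X),Z,a(X)$ given by condition $(1)$. This path ensures that the closure of $\langle a^\delta,b\rangle$ contains $\langle a,b\rangle$. It also lets us prescribe the commutator of $b$ and $a^\delta$ on $X$. Condition $(2)$ supplies infinitely many disjoint arcs in $X$, on which this one commutator can store a generating set of $G$. Storing many elements in one is an old device \cite{NN}, which is also used in \cite{BEH,BHS}. Condition $(3)$ confines the errors to two disjoint arcs.

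Section \ref{s:prelim} collects the facts we need on locally moving groups. Theorem \ref{t:criterion} is proved in Section \ref{s:criterion}. In Section \ref{s:pairs} we find a pair satisfying its conditions in the given conjugacy classes, and deduce Theorem \ref{t:main} and Corollary \ref{c:main}. In Section \ref{s:further} we show that a torsion class of $T$ cannot always serve several elements $\alpha$ at once, and state two problems.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Maps are composed from left to right, so $fg(x)=g(f(x))$. We write $f^g=g^{-1}fg$ and $[f,g]=fgf^{-1}g^{-1}$. The group $\Homeo$ carries the uniform topology. In this topology, the condition that a given word maps a given compact set into a given open set is open.

An \emph{arc} is a proper connected subset of $S^1$ with more than one point. The orientation orders each arc from left to right. For $G\le\Homeo$ and an open arc $U$, let $G(U)$ be the group of elements of $G$ which are the identity outside a compact subset of $U$. Thus $G$ is locally moving if and only if $G(U)$ has no fixed point in $U$, for every $U$.

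We often use the following observation. If a group preserves an open arc and has no fixed point in it, then every orbit in the arc accumulates at both ends. Indeed, otherwise the supremum or infimum of the orbit would be a fixed point.

\begin{Definition}
The \emph{closure} $\Cl(H)$ of a subgroup $H\le G$ is the group of elements of $G$ which coincide near each point of $S^1$ with some element of $H$.
\end{Definition}

\begin{Lemma}\label{l:power}
Let $r\ge2$, and let $g\in\Homeo$ have order at least $r$, possibly infinite. Then some power of $g$, of the same order as $g$, has a lift $\tilde g$ to $\R$ such that
\[
y<\tilde g(y)\quad\text{and}\quad \tilde g^{\,r}(y)\le y+1
\]
for some $y\in\R$, with equality exactly when $g$ has order $r$.
\end{Lemma}

\begin{proof}
We use standard properties of the rotation number \cite{Gh}. If $g$ has finite order $q$, then some generator of $\langle g\rangle$ is conjugate to the rotation by $1/q$. If $g$ has infinite order and rational rotation number, then a non-trivial power of $g$ has a fixed point. Take the lift of this power which has fixed points, take a point $y$ which it moves, and invert it if necessary. If the rotation number is irrational, take a power with rotation number in $(0,1/r)$.
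\end{proof}

\subsection{Locally moving groups}

The next two lemmas are well known. We prove them to keep the paper self-contained.

\begin{Lemma}\label{l:moving}
Let $G$ be locally moving and let $U$ be an open arc.
\begin{itemize}
\item[$(1)$] The orbits of $G(U)$ in $U$ are dense in $U$. The derived subgroup $G(U)'$ has the same orbits.
\item[$(2)$] $G$ is dense in $\Homeo$.
\item[$(3)$] Let $g\in G(V)$, where $V\supseteq U$ is an open arc, and let $C$ be a closed arc with $C\cup g(C)\subseteq U$. Then some element of $G(U)$ coincides with $g$ on $C$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(1)$ If $u<x<v$ in $U$, then the orbit of $x$ under $G((u,v))$ accumulates at $u$ and $v$. This gives density. Given $g\in G(U)$, choose a closed arc $K\subseteq U$ containing its support, and $e\in G(U)$ with $e(K)\cap K=\emptyset$. The commutator $g\,(g^{-1})^e$ coincides with $g$ on $K$.

$(2)$ Let $x_1,\dots,x_r$ be points and let $A_1,\dots,A_r$ be disjoint open arcs, both in cyclic order. It suffices to map every $x_i$ into $A_i$ by a single element of $G$. We do this in steps, keeping the names of the points. Move $x_1$ into $A_1$ and cut the circle at $x_1$. By an element of $G(S^1\setminus\{x_1\})$, move $x_r$ to the left of $A_2$. Then, for $i=r,\dots,2$, move $x_i$ into $A_i$ by an element supported between $x_{i-1}$ and the right end of $A_i$.

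$(3)$ Let $K\subseteq U$ be a closed arc containing $C\cup g(C)$. Elements supported in the two components of $V\setminus K$ can push the two ends of the support of $g$ into $U$. Conjugating by them does not change $g$ on $C$.
\end{proof}

\begin{Lemma}\label{l:fragment}
Let $G$ be simple and locally moving, and let $\mathcal V$ be a cover of $S^1$ by open arcs. Then $G$ is generated by the groups $G(V)'$, $V\in\mathcal V$.
\end{Lemma}

\begin{proof}
Let $N$ be the subgroup they generate. Let $K$ be a closed arc with left endpoint $x$. By Lemma \ref{l:moving}(1), the stabilizer of $x$ in $N$ fixes no other point. Hence some element of $N$ maps $K$ into a member of $\mathcal V$ containing $x$. Therefore $N$ contains $G(U)'$ for every open arc $U$. These groups generate a non-trivial normal subgroup of $G$, so $N=G$.
\end{proof}

\subsection{Localizing commutators}

An element of $G$ which maps a closed arc close to itself need not agree there with an element of small support. The next lemma shows that a commutator does, provided the displacement is measured in the universal cover. We identify an interval of length less than $1$ in $\R$ with its image in $S^1$.

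\begin{Lemma}\label{l:localize}
Let $G$ be simple and locally moving, let $f,g\in G$ and let $k=[f,g]$. Let $\tilde k$ be the commutator of lifts of $f$ and $g$ to $\R$; it does not depend on the choice of lifts. Let $C$ be a compact interval, and let $U$ be an open interval of length less than $1$ containing $C$ and $\tilde k(C)$. Then some element of $G(U)$ coincides with $k$ on $C$.
\end{Lemma}

\begin{proof}
If $V$ is an open arc, each element of $G(V)$ has a unique lift with fixed points. Call these lifts \emph{elementary}. By Lemma \ref{l:fragment}, $\tilde k$ is a product of elementary maps, each of which moves every point by less than $1/4$.

Fix $x\in U$ to the left of $C$ with $\tilde k(x)\in U$. Consider products $e_1\cdots e_r$ of elementary maps which coincide with $\tilde k$ near $x$, and for which the points $x_0=x$, $x_i=e_i(x_{i-1})$ satisfy $|x_i-x_{i-1}|<1/4$. Choose one with $r$ minimal.

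Let $I$ be an open interval of length less than $1$ containing $x_{i-1}$ and $x_i$. By Lemma \ref{l:moving}(3), we can replace $e_i$ by the elementary lift of an element of $G(I)$ without changing it near $x_{i-1}$. Hence, if $x_{i-1},x_i,x_{i+1}$ lie in an interval of length less than $1/4$, then $e_ie_{i+1}$ can be replaced by a single factor. By minimality, the sequence $x_0,\dots,x_r$ is monotone. So it lies in $U$, and all the factors can be taken from $G(U)$. We obtain $d\in G(U)$ whose elementary lift coincides with $\tilde k$ near $x$.

Now $kd^{-1}\in G(S^1\setminus\{x\})$. It maps $C$ into the part $U^+$ of $U$ lying to the right of $x$. By Lemma \ref{l:moving}(3), it coincides on $C$ with some $d'\in G(U^+)$. Then $d'd$ is the required element.
\end{proof}

\section{Sufficient conditions for generation}\label{s:criterion}

Throughout this section $G,a,b,X,Z,\psi,W,h$ are as in Theorem \ref{t:criterion}. For $\delta\in G(Z)$ and a word $w$ in two letters, put
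\[
H=\langle a,b\rangle,\qquad H_\delta=\langle a^\delta,b\rangle,\qquad w_\delta=w(a^\delta,b).
\]
We write simply $w$ for $w(a,b)$. For every integer $l$,
\begin{equation}\label{e:unchanged}
(a^\delta)^l(t)=a^l(t)\quad\text{whenever $\delta$ fixes both $t$ and $a^l(t)$.}
\end{equation}

\subsection{The closure of $H_\delta$}

We first show that $H\le\Cl(H_\delta)$, and that the words and neighborhoods involved do not depend on $\delta$.

\begin{Lemma}\label{l:closure}
For every $g\in H$ and $t\in S^1$, there are a word $w$ and a neighborhood $V$ of $t$ such that $w_\delta$ coincides with $g$ on $V$ for all $\delta\in G(Z)$.
\end{Lemma}

\begin{proof}
Say that $g$ is \emph{stable at $t$} if the conclusion holds. Suppose that $g$ is stable at $t$. Then $g^{-1}$ is stable at $g(t)$, and if $g'$ is stable at $g(t)$, then $gg'$ is stable at $t$. The element $b$ is stable everywhere, so it suffices to treat $a$.

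By \eqref{e:unchanged}, $a^l$ is stable at $t$ if neither $t$ nor $a^l(t)$ lies in $\ol Z$. Two cases remain.

Suppose that $a(t)\in\ol Z$. Then $t=b(x)$ with $x\in\ol X$. By condition $(1)$, $a$ coincides with $b^{-1}ab$ near $t$, and neither $x$ nor $a(x)$ lies in $\ol Z$. So $a$ is stable at $x$, and hence at $t$.

Suppose that $t\in\ol Z$. By the previous case, $a^{-1}$ is stable at $t$. The arc $a^{-1}(\ol Z)=b(\ol X)$ is disjoint from $\ol Z$, so neither $a^{-1}(t)$ nor $a(t)$ lies in $\ol Z$. Thus $a^2$ is stable at $a^{-1}(t)$, and $a=a^{-1}a^2$ is stable at $t$.
\end{proof}

\begin{Lemma}\label{l:prescribe}
Let $\eta\in G(X)$ and put $\delta=\eta^{ba}\in G(Z)$. Then $[b,a^\delta]$ coincides with $\eta$ on $X$.
\end{Lemma}

\begin{proof}
Let $x\in X$ and $x'=\eta(x)\in X$. Since $\delta$ fixes $b(x)$, we have
\[
ba^\delta(x)=\delta(ba(x))=ba(x')=ab(x').
\]
By \eqref{e:unchanged} and condition $(1)$, $a^\delta(x')=a(x')$. Hence $ba^\delta(x)=a^\delta b(x')$, that is, $[b,a^\delta](x)=x'$.
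\end{proof}

\subsection{From the closure to the subgroup}

The next lemma is the cancellation step of \cite{G1,GS}, in the form that we need.

\begin{Lemma}\label{l:cancel}
Let $K\le G$. Let $V$ be an open arc, let $s_0,s_1\in G(V)$ and let $g\in G$. Assume that the following hold.
\begin{itemize}
\item[$(a)$] Some element of $K$ coincides with $g$ on $V$.
\item[$(b)$] There are arcs $W_0,W_1$, disjoint from each other and from $g(V)$, and elements $y_0,y_1\in K$ such that $y_l$ coincides with $s_l^g$ outside $W_l$.
\end{itemize}
Then $[s_0,s_1]\in K$.
\end{Lemma}

\begin{proof}
Write $y_l=s_l^g\,e_l$, where $e_l$ is the identity outside $W_l$. The elements $e_0,e_1$ commute with each other and with $s_0^g,s_1^g$. So $[s_0,s_1]^g=[y_0,y_1]\in K$. By $(a)$, this element is conjugate to $[s_0,s_1]$ by an element of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
For $j\ge0$ put $W_j=\psi^j(W)$. Since $\ol{W_j}\subseteq\psi^j(X)\setminus\psi^{j+1}(\ol X)$, the arcs $W_j$ have pairwise disjoint closures. The map $\psi$ is increasing on $X$, so these arcs form a monotone sequence, which converges to a point $x_\infty\in X$. Put $p=ba(x_\infty)\in Z$.

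Fix a word for $h$, and consider the words $h_0=h$ and $h_1=\psi^{-1}h$. Then
\[
h_l(S^1\setminus W_l)\subseteq W\qquad(l=0,1).
\]
Let $B$ be the finite set of points which are sent to $p$ by some prefix of $h_0$ or $h_1$, including the empty prefix and the whole word.

\smallskip
\emph{Step 1: a cover of the circle.} By condition $(3)$, every $H$-orbit meets $W$, and so it meets every $W_j$. Hence, for each $t\in S^1$, there is $g\in H$ with $g(t)\notin B\cup\ol{W_0}\cup\ol{W_1}$. Choose such a $g$, an open arc $V\ni t$ and an open arc $Z'$ with $p\in Z'\subseteq Z$. If $V$ and $Z'$ are small enough, then the following hold for all $\delta\in G(Z')$.
\begin{itemize}
\item[(i)] $g(V)$ is disjoint from $W_0\cup W_1$.
\item[(ii)] Some element of $H_\delta$ coincides with $g$ on $V$.
\item[(iii)] $(h_l)_\delta$ coincides with $h_l$ on $g(V)$, for $l=0,1$.
\item[(iv)] $(h_l)_\delta$ maps $S^1\setminus W_l$ into $W$, for $l=0,1$.
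\end{itemize}
Indeed, (ii) follows from Lemma \ref{l:closure}. Since $g(t)\notin B$, we may assume that no prefix of $h_0$ or $h_1$ takes a point of $g(V)$ into $Z'$, and then (iii) follows from \eqref{e:unchanged}. Finally, (iv) is an open condition, and all elements of $G(Z')$ are close to the identity when $Z'$ is short.

Finitely many of the arcs $V$ cover $S^1$. We keep these, and fix one arc $Z'$ which serves for all of them.

\smallskip
\emph{Step 2: the choice of $\delta$.} Since $G$ is finitely generated, Lemma \ref{l:fragment} gives a generating set of the form
\[
[s_{i,0},s_{i,1}]\quad(1\le i\le r),\qquad s_{i,0},s_{i,1}\in G(V_i),
\]
where each $V_i$ is a member of the cover. Let $g_i\in H$ be the element chosen with $V_i$. Choose $2r$ distinct integers $j(i,l)$, so large that $ba(W_{j(i,l)})\subseteq Z'$. Put
\[
m_{i,l}=h_l\psi^{j(i,l)},\qquad \eta_{i,l}=s_{i,l}^{\,g_im_{i,l}}.
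\]
By (i), $\eta_{i,l}$ is supported in $m_{i,l}(g_i(V_i))\subseteq W_{j(i,l)}$. So these elements have disjoint supports. Let $\eta\in G(X)$ be their product, and put $\delta=\eta^{ba}\in G(Z')$.

\smallskip
\emph{Step 3: $H_\delta=G$.} Fix $i$ and $l$. Write $j=j(i,l)$, and let $m=(m_{i,l})_\delta\in H_\delta$. By (iv) and condition $(2)$, $m$ maps $S^1\setminus W_l$ into $W_j$. By (iii) and condition $(2)$, $m$ coincides with $m_{i,l}$ on $g_i(V_i)$. By Lemma \ref{l:prescribe}, $[b,a^\delta]$ coincides with $\eta_{i,l}$ on $W_j$. Therefore the element
\[
y_l=m\,[b,a^\delta]\,m^{-1}\in H_\delta
\]
coincides with $s_{i,l}^{g_i}$ on $g_i(V_i)$, and fixes every other point of $S^1\setminus W_l$. That is, it coincides with $s_{i,l}^{g_i}$ outside $W_l$. By (i), (ii) and Lemma \ref{l:cancel}, $[s_{i,0},s_{i,1}]\in H_\delta$. This holds for every $i$, so $H_\delta=G$.
\end{proof}

\section{Generating pairs}\label{s:pairs}

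Let $G,\alpha,\tau$ be as in Theorem \ref{t:main}. The assertion is symmetric in $\alpha$ and $\tau$, so we may assume that we are in one of three cases.
\begin{itemize}
\item[(I)] $\tau$ has order at least $4$, possibly infinite.
\item[(II)] $\tau$ has order $3$ and $\alpha$ has order $2$.
\item[(III)] $\tau$ and $\alpha$ both have order $3$.
\end{itemize}
It is enough to prove the theorem for powers of $\alpha$ and $\tau$. Replace $\alpha$ by the power given by Lemma \ref{l:power} with $r=2$. Let $b$ be the power of $\tau$ given by that lemma, with $r=4$ in case (I) and $r=3$ otherwise.

We first construct a conjugate $a_0$ of $\alpha$ in $\Homeo$, for which the conditions of Theorem \ref{t:criterion} can be checked by calculation. We then approximate it by a conjugate in $G$.

\subsection{A model pair}

Take the arc from $y$ to $b(y)$, where $y$ is given by Lemma \ref{l:power}, identify it with $[-0.5,2.5]$, and transport this coordinate by powers of $b$. In this way we can identify the circle with $\R/L\Z$ so that
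\[
b(x)=x+3\qquad(-0.5\le x\le8.5).
\]
Here $L\ge12$ in case (I), and $L=9$ in cases (II) and (III). The hypotheses on $G$ are not affected by this change of coordinate.

Put $\rho=-0.5$ if $\alpha$ is an involution, and $\rho=-0.4$ otherwise. Consider the adjacent arcs
\[
D=[\rho,3.5],\qquad D'=[3.5,L-0.5].
\]
They cover the circle exactly when $\alpha$ is an involution. Fix an increasing homeomorphism $\varphi\colon D'\to D$ such that
\begin{equation}\label{e:phi}
\varphi(x)=
\begin{cases}
x-4, & x\in[3.7,4.3]\cup[5.7,7.3],\\[2pt]
1+\frac{x-5}{5}, & x\in[4.7,5.5].
\end{cases}
\end{equation}
These values are increasing and lie in the interior of $D$, so $\varphi$ exists.

\begin{Lemma}\label{l:model}
Some conjugate $a_0$ of $\alpha$ in $\Homeo$ satisfies $a_0^{-1}=\varphi$ on $D'$.
\end{Lemma}

\begin{proof}
Let $y$ be the point given by Lemma \ref{l:power} for $\alpha$. Let $\gamma_0$ map the arc $[y,\alpha(y)]$ onto $D$ by any increasing homeomorphism. Extend it to $[\alpha(y),\alpha^2(y)]$ by the rule $\gamma_0(\alpha(t))=\varphi^{-1}(\gamma_0(t))$. If $\alpha$ is an involution, this defines $\gamma_0$ on the whole circle. Otherwise an arc remains on each side, and we extend $\gamma_0$ arbitrarily. Put $a_0=\alpha^{\gamma_0}$.
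\end{proof}

Let
\[
X=(-0.2,0.2),\qquad W=(0.05,0.15),\qquad \psi(a,b)=b^2a^{-1}ba^{-1}ba^{-1}.
\]
By \eqref{e:phi}, $a_0(x)=x+4$ on $[-0.3,0.3]$ and on $[2.7,3.3]$. Hence
\begin{equation}\label{e:commute}
a_0b(x)=ba_0(x)=x+7\qquad(-0.3\le x\le0.3).
\end{equation}
For $-0.3\le x\le0.5$, the factors $b^2,a_0^{-1},b,a_0^{-1},b,a_0^{-1}$ of $\psi(a_0,b)$ act by
\begin{equation}\label{e:psi}
x\mapsto x+6\mapsto x+2\mapsto x+5\mapsto 1+\tfrac x5\mapsto 4+\tfrac x5\mapsto\tfrac x5 .
\end{equation}

\begin{Lemma}\label{l:contract}
Some element of $\langle a_0,b\rangle$ maps $S^1\setminus W$ into $W$.
\end{Lemma}

\begin{proof}
Call a closed arc \emph{small} if some element of $\langle a_0,b\rangle$ maps it into $W$. It suffices to find two small arcs $C_1,C_2$ which cover the circle. Indeed, if $g_i(C_i)\subseteq W$, then $g_1^{-1}g_2$ maps $S^1\setminus W$ into $W$.

We first show that $[1,3.5]$ is small. Apply the element $ba_0^{-1}b^2a_0^{-1}$ three times. Its factors $b,a_0^{-1},b^2,a_0^{-1}$ map each arc below into the next one:
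\begin{align*}
[1,3.5]&\to[4,6.5]\to[0,2.5]\to[6,8.5]\to[2,3.5],\\
[2,3.5]&\to[5,6.5]\to[1,2.5]\to[7,8.5]\to[3,3.5],\\
[3,3.5]&\to[6,6.5]\to[2,2.5]\to[8,8.5]\to[3.3,3.5].
\end{align*}
Then $b^{-1}$ maps $[3.3,3.5]$ onto $[0.3,0.5]$. By \eqref{e:psi}, $\psi(a_0,b)$ maps this arc onto $[0.06,0.1]\subseteq W$.

\emph{Case} (I). The element $b^2$ maps $[-0.5,3.5]$ onto $[5.5,9.5]\subseteq D'$, which $a_0^{-1}$ maps into $[1,3.5]$. So $[-0.5,3.5]$ is small. It contains $D=a_0^{-1}(D')$, so $D'$ is small as well. These two arcs cover the circle.

\emph{Case} (II). Here $a_0=a_0^{-1}$ and $L=9$. So $a_0(6)=2$ and $a_0(10)=a_0(1)=5$. The elements $b^2,a_0,b,a_0$ give
\[
[0,4]\to[6,10]\to[2,5]\to[5,8]\to[1,3.5].
\]
Thus $[0,4]$ is small, and so is $a_0([0,4])=[4,9]$. These two arcs cover the circle.

\emph{Case} (III). Here $L=9$, and $a_0$ permutes the points $-0.4$, $3.5$, $8.5$ cyclically. So $a_0(8.5)=8.6$. Also $a_0(i)=i+4$ for $i=1,2,3$. Hence $a_0b^{-1}$ maps $[i,8.5]$ onto $[i+1,5.6]$ for these $i$. It follows that $(a_0b^{-1})^3$ maps $[1,8.5]$ into $[4,5.6]$, which $b^{-1}$ maps into $[1,3.5]$. Thus $[1,8.5]$ is small, and so is $b([1,8.5])=[4,11.5]$. These two arcs cover the circle.
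\end{proof}

\subsection{From the model to the group}

The only property of $a_0$ that we need and that is not open is the local relation \eqref{e:commute}. Lemma \ref{l:localize} lets us restore it after an approximation.

\begin{Lemma}\label{l:approx}
Every neighborhood of $a_0$ contains a $G$-conjugate $a$ of $\alpha$ such that $ab=ba$ on $C=[-0.25,0.25]$.
\end{Lemma}

\begin{proof}
Let $\theta>0$ be small and put $U=(-0.25-\theta,0.25+\theta)$. The commutator of lifts of $a_0$ and $b$ is the identity on $[-0.3,0.3]$. To see this, use the lifts which extend $\varphi^{-1}\colon D\to D'$ and $x\mapsto x+3$, and apply \eqref{e:commute}.

By Lemma \ref{l:moving}(2), there is a $G$-conjugate $a_1$ of $\alpha$ as close to $a_0$ as we wish. Choose it within $\theta$ of $a_0$, and so that the commutator of lifts of $a_1$ and $b$ moves each point of $C$ by less than $\theta$. By Lemma \ref{l:localize}, some $\eta\in G(U)$ coincides with $[a_1,b]$ on $C$. Since $\eta$ is increasing and supported in $U$, it moves every point by at most $2\theta$. Put
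\[
\delta=\eta^{ba_1},\qquad a=a_1^\delta .
\]
As $\theta\to0$, the element $\delta$ tends to the identity and $a$ tends to $a_0$.

For small $\theta$, the element $\delta$ is supported in $(6.7,7.3)$, so it fixes $C$, $b(C)$ and $a_1(C)$ pointwise. Therefore $a=a_1$ on $C$. On $C$ we also have
\[
ba=ba_1\delta=\eta\,ba_1=[a_1,b]\,ba_1=a_1b=ab.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $a$ from Lemma \ref{l:approx}, sufficiently close to $a_0$. We check the conditions of Theorem \ref{t:criterion} for $X$, $W$ and $\psi$ as above.

For the model pair, the arcs $\ol X$, $b(\ol X)$, $a_0(\ol X)$ and $\ol Z$ are
\[
[-0.2,0.2],\quad[2.8,3.2],\quad[3.8,4.2],\quad[6.8,7.2].
\]
They are pairwise disjoint, and remain so for $a$. Since $ab=ba$ on $C$, condition $(1)$ holds.

By \eqref{e:psi}, the images of $\ol X$ under the successive factors of $\psi(a_0,b)$ all miss $[6.8,7.2]$, and the last one is $[-0.04,0.04]$. So, for $a$, these images miss $\ol Z$, and the last one lies in $X\setminus\ol W$. Together with \eqref{e:unchanged}, this gives condition $(2)$ and the first part of condition $(3)$. The second part holds for $a_0$ by Lemma \ref{l:contract}, and it is an open condition.

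Theorem \ref{t:criterion} now gives $\langle a^\delta,b\rangle=G$ for some $\delta\in G$. Here $a^\delta$ is a $G$-conjugate of a power of the original element $\alpha$, and $b$ is a power of $\tau$. Conjugating back, we obtain $\langle\alpha,\tau^\gamma\rangle=G$ for some $\gamma\in G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
A non-trivial element of $G$ with a fixed point has infinite order. Taking such an element as $\tau$ gives $(1)$. Part $(2)$ is immediate, since $\mathrm{PSL}_2(\Z)\cong\Z/2\ast\Z/3$. The first claim of $(3)$ is the case $\alpha=\tau$.

Let $\alpha$ be an involution. Choose an open arc $U$ disjoint from $\alpha(U)$ and a non-trivial $g\in G(U)$. Then $\tau=\alpha\alpha^g=(g^{-1})^\alpha g$ is non-trivial and has fixed points, so it has infinite order. If $\langle\alpha,\tau^\gamma\rangle=G$, then $\alpha$, $\alpha^\gamma$ and $\alpha^{g\gamma}$ generate $G$.
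\end{proof}

\section{Further research}\label{s:further}

In Theorem \ref{t:main} the conjugate of $\tau$ depends on $\alpha$. When $\tau$ has finite order, one cannot always choose a single conjugate for several given elements.

\begin{Proposition}\label{p:limit}
Let $\tau\in T$ have finite order $n\ge3$. There are involutions $\alpha_1,\dots,\alpha_n\in T$ such that, for every $\gamma\in T$, at least one of the groups $\langle\alpha_j,\tau^\gamma\rangle$ is isomorphic to $\Z/2\ast\Z/n$, and so is not $T$.
\end{Proposition}

\begin{proof}
Choose dyadic numbers $p_0<p_1<\dots<p_n<p_0+1$. Let $\alpha_j\in T$ be an involution which exchanges the arc $I_j=(p_{j-1},p_j)$ with the complementary open arc $I_j'$. Let $b$ be the generator of $\langle\tau^\gamma\rangle$ with rotation number $1/n$, and let $\tilde b$ be its lift with $\tilde b^{\,n}(x)=x+1$.

If $\tilde b(p_{j-1})<p_j$ for all $j$, then $p_0+1=\tilde b^{\,n}(p_0)<p_n$, which is false. So $\tilde b(p_{j-1})\ge p_j$ for some $j$. Then every non-trivial power of $b$ maps $I_j$ into $I_j'$, while $\alpha_j$ maps $I_j'$ onto $I_j$. The ping-pong lemma completes the proof.
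\end{proof}

\begin{Problem}
Let $\tau\in T$ have finite order $n\ge3$. What is the largest $k$ such that, for any $k$ non-trivial elements of $T$, one conjugate of $\tau$ generates $T$ with each of them?
\end{Problem}

By Theorem \ref{t:main} and Proposition \ref{p:limit}, the answer lies between $1$ and $n-1$.

Our construction prescribes the conjugacy classes of the two generators but not that of their product. This leaves the following problem.

\begin{Problem}
For which $(l,m,n)$ is $T$ a quotient of the triangle group $\langle x,y\mid x^l,\,y^m,\,(xy)^n\rangle$?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{BDHH}
C.~Bleak, C.~Donoven, S.~Harper and J.~Hyde,
\emph{Generating simple vigorous groups},
arXiv:2607.21754.

\bibitem{BEH}
C.~Bleak, L.~Elliott and J.~Hyde,
\emph{Sufficient conditions for a group of homeomorphisms of the Cantor set to be $2$-generated},
J. Inst. Math. Jussieu \textbf{23} (2024).

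\bibitem{BHS}
C.~Bleak, S.~Harper and R.~Skipper,
\emph{Thompson's group $T$ is $\frac32$-generated},
arXiv:2206.05316.

\bibitem{Br}
K.~S.~Brown,
\emph{Finiteness properties of groups},
J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{BMRT}
J.~Brum, N.~Matte Bon, C.~Rivas and M.~Triestino,
\emph{Locally moving groups and laminar actions on the line},
arXiv:2104.14678.

\bibitem{BNR}
J.~Burillo, B.~Nucinkis and L.~Reeves,
\emph{Irrational-slope versions of Thompson's groups $T$ and $V$},
Proc. Edinb. Math. Soc. \textbf{65} (2022).

\bibitem{CFP}
J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry,
\emph{Introductory notes on Richard Thompson's groups},
Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem{DH}
C.~Donoven and S.~Harper,
\emph{Infinite $\frac32$-generated groups},
Bull. Lond. Math. Soc. \textbf{52} (2020), 657--673.

\bibitem{Gh}
\'E.~Ghys,
\emph{Groups acting on the circle},
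Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem{GhS}
\'E.~Ghys and V.~Sergiescu,
\emph{Sur un groupe remarquable de diff\'eomorphismes du cercle},
Comment. Math. Helv. \textbf{62} (1987), 185--239.

\bibitem{G1}
G.~Golan Polak,
\emph{The generation problem in Thompson group $F$},
Mem. Amer. Math. Soc. \textbf{292} (2023), no.~1451.

\bibitem{GS}
G.~Golan and E.~Sapir,
\emph{On the generation problem in Thompson's groups $F_n$},
arXiv:2606.00863.

\bibitem{GK}
R.~M.~Guralnick and W.~M.~Kantor,
\emph{Probabilistic generation of finite simple groups},
J. Algebra \textbf{234} (2000), 743--792.

\bibitem{LS}
P.~Lochak and L.~Schneps,
\emph{The universal Ptolemy--Teichm\"uller groupoid},
in: Geometric Galois Actions 2, London Math. Soc. Lecture Note Ser. 243, Cambridge Univ. Press, 1997.

\bibitem{Lo}
Y.~Lodha,
\emph{A finitely presented infinite simple group of homeomorphisms of the circle},
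J. Lond. Math. Soc. \textbf{100} (2019).

\bibitem{NN}
B.~H.~Neumann and H.~Neumann,
\emph{Embedding theorems for groups},
J. London Math. Soc. \textbf{34} (1959), 465--479.

\end{thebibliography}

\end{document}
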